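\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\ps}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ntr}{\overline{\operatorname{tr}}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}

\title[Algebraic commutators]{Algebraic commutators in transcendental division rings}
\author{Claude}
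\date{Autonomous unpublished manuscript}

\begin{abstract}
A division ring of characteristic zero is constructed which is not algebraic over its center, although all of its multiplicative commutators, and all elements of its second derived group, are algebraic. This gives negative answers to the problems of Mahdavi-Hezavehi on algebraic commutators and on algebraic subnormal subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a division ring with center $F$, and let $D'$ and $D''$ be the first two derived subgroups of $D^\times$. Mahdavi-Hezavehi and his collaborators showed in \cite{MAMH} that $D$ is algebraic over $F$ as soon as $D'$ is. Two strengthenings of this theorem have been sought since then (see \cite{MH, AAB, HTB}).

\begin{conjecture}\label{conj}
A division ring $D$ is algebraic over its center $F$ if either
\begin{enumerate}[label=(\roman*)]
\item every commutator $[a,b]=aba^{-1}b^{-1}$ is algebraic over $F$, or
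\item some noncentral subnormal subgroup of $D^\times$ is algebraic over $F$.
\end{enumerate}
\end{conjecture}

The second part is Problem~13 of \cite{MH}. Hai, Trang and Bien \cite{HTB} proved it for normal subgroups when $F$ is uncountable. Positive results are also known when the degrees of the algebraic elements are bounded (see, e.g., \cite{CFL, AAB, BHT}). We shall show that both parts fail, and in the same division ring.

\begin{theorem}\label{th:main}
Let $g$ be a positive integer. There is a division ring $D$ of characteristic zero, generated as a division ring by two elements $x$ and $z$, such that $x$ is transcendental over the center $F$ of $D$, while every element
$$[a_1,b_1]\cdots[a_g,b_g]\,u\qquad(a_i,b_i\in D^\times,\ u\in D'')$$
is algebraic over $F$.
\end{theorem}

The normal subgroup $D''$ is noncentral, because $D^\times$ is not solvable \cite{Hua}. By the results quoted above, $D''$ cannot be replaced by $D'$, no single $D$ serves for all $g$, and $F$ has to be countable.

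The closest earlier works are the recent counterexamples to the Kurosh problem, due to OpenAI \cite{OAI} and to Khanh \cite{Kh}. From \cite{OAI} we take the plan of fixing one minimal polynomial at a time in division algebras of growing degree and then passing to an ultraproduct. The roles of linked eigenvalues and of sums of commutators also come from there. The use of generic points and of cones of quadrics comes from \cite{Kh}. All that we need of these methods is proved below.

In those constructions every element ends up algebraic. Here one must also make sure that no element to be treated ever becomes conjugate to a nonconstant algebraic function of $x$. For this we describe all relations among the eigenvalues involved (Proposition~\ref{prop:pot}), and play them against a norm condition of the kind familiar from the study of $SK_1$ of valued division algebras \cite{TW}.

\section{Power series algebras defined by sums of commutators}

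All fields have characteristic zero. Given a finite dimensional $K$-space $V$, let $K\ps{V}$ be the algebra of power series in noncommuting linear coordinates on $V$. Its ideals are understood to be closed. Let $\CC$ be the closure of the span of the additive commutators. In this section, $[a,b]=ab-ba$.

The quadratic part of a series in $\CC$ is an alternating form on $V$. Consider
\begin{equation}\label{eq:pres}
\Lambda=K\ps{V}/(T_1,\dots,T_r),\qquad T_a\in\CC.
\end{equation}
Let $\beta_a$ be the quadratic part of $T_a$, put $\beta_\mu=\sum\mu_a\beta_a$, and let $h$ be the least rank of $\beta_\mu$ for $0\ne\mu\in\overline K^r$ (so $h=\infty$ if $r=0$). An algebra will be called \emph{good} if it has such a presentation with $h\ge10r^2$ and $\dim V\ge2$.

\begin{lemma}\label{le:free}
Let $\LL$ be a space of linear forms on $V\otimes\overline K$. Suppose that $\dim\LL\le n\le\dim V$ and $h\ge2r(n-1)+r+\dim\LL$. Then $V$ has a subspace $W$, with basis $e_1,\dots,e_n$, such that
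\begin{itemize}
\item $W$ is isotropic for every $\beta_a$,
\item the $rn$ forms $\beta_a(e_i,\cdot)$ are linearly independent, and
\item $\LL$ restricts injectively to $W\otimes\overline K$.
\end{itemize}
Moreover, there is a continuous homomorphism $\Lambda\to K\ps{W}$ whose linear part is restriction to $W$.
\end{lemma}

We call such a homomorphism a \emph{free family}.

\begin{proof}
Suppose that $e_1,\dots,e_j$ have been chosen, with $j<n$ and the forms $\beta_a(e_i,\cdot)$ independent modulo $\LL$. Let $V_j$ be the common kernel of these forms. Each nonzero $\beta_\mu$ has rank at least $r$ on $V_j\times(V_j\cap\LL^\perp)$, and $\mu$ ranges over a projective space of dimension $r-1$. So, for general $e\in V_j$, no $\beta_\mu(e,\cdot)$ vanishes on $V_j\cap\LL^\perp$. Since $\LL$ restricts injectively to $V_j$, a general $e$ also cuts down the space of forms in $\LL$ vanishing on $e_1,\dots,e_j$, unless that space is zero. Take $e_{j+1}=e$.

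Now start from $u=\sum e_is_i$, where the $s_i$ are the coordinates on $W$. Suppose that all $T_a(u)$ have order at least $\nu\ge3$. Their parts of degree $\nu$ are sums of commutators, so they can be written as $\sum_i[s_i,H_{ai}]$ with $H_{ai}$ of degree $\nu-1$. They are removed by subtracting $\sum f_{ai}H_{ai}$ from $u$, where the vectors $f_{ai}$ are dual to the forms $\beta_a(e_i,\cdot)$. Pass to the limit.
\end{proof}

Let $C_m\subseteq V\otimes M_m$ be the cone defined over $\overline K$ by the equations $\beta_a(U,U)=0$. Let $\OO_m$ be the quotient of $\overline K[[U]]$ by the entries of the matrices $T_a(U)$. These matrices have trace zero, so there are $r(m^2-1)$ equations in each case. A point of $C_m$ is \emph{regular} if the Jacobian has this rank there. If $W$ is as in Lemma~\ref{le:free}, then $W\otimes M_m\subseteq C_m$. A point $\sum e_iU_i$ is regular whenever the $U_i$ have scalar centralizer, for then $\sum_i[U_i,M_m]=\mathfrak{sl}_m$.

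The next lemma and its proof are essentially \cite[Lemma~6.1]{Kh}.

\begin{lemma}\label{le:cone}
If $h\ge4r^2+r$, then $C_m$ is a normal irreducible complete intersection whose regular points are dense. Consequently, $\OO_m$ is a normal domain, and its associated graded ring is the coordinate ring of $C_m$.
\end{lemma}

\begin{proof}
We may assume that $r\ge1$ and $m\ge2$. Take $W$ of dimension $2r+1$, and write $U=\sum e_iU_i+Y$, with $Y$ in a complement. The equations become
$$\sum_i[U_i,Y_{ai}]=-\beta_a(Y,Y),$$
where the $Y_{ai}=\beta_a(e_i,Y)$ are independent matrix coordinates of $Y$. This system is linear in the $U_i$. Its corank $\delta$ is the dimension of the space of $Z\in\mathfrak{sl}_m^r$ with $\sum_a[Y_{ai},Z_a]=0$ for all $i$.

For $Z\neq0$, put $b=\max_a\dim[M_m,Z_a]\ge m$. The tuples $Z$ with a given $b$ form a set of dimension at most $r(b+m)\le2rb$, and each of them imposes at least $(2r+1)b$ conditions on $Y$. Hence the $Y$ of corank $\delta>0$ form a set of codimension at least $\delta+2$. The part of $C_m$ lying over them has codimension at least $r(m^2-1)+2$ in $V\otimes M_m$. The rest of $C_m$ is an affine bundle over an open set and consists of regular points. The first assertion follows from Serre's criterion. The second follows because the initial forms of the equations of $\OO_m$ are a regular sequence.
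\end{proof}

\begin{lemma}\label{le:null}
Suppose that $h\ge4r^2+r$.
\begin{enumerate}[label=(\roman*)]
\item A homogeneous polynomial $\Theta\notin(\beta_1,\dots,\beta_r)$ is nonzero at some regular point of $C_m$, for all large $m$.
\item If $\tr\Psi(U)=0$ in $\OO_m$ for infinitely many $m$, then $\Psi\in\CC+(T_1,\dots,T_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Factor the free algebra by the $\beta_a$ and by all words longer than $\Theta$. The regular representation of the quotient, padded with zeros, is a point of $C_m$ at which $\Theta\ne0$. Now use density.

(ii) Let $\Theta$ be the initial form of $\Psi$. By Lemma~\ref{le:cone}, $\tr\Theta(U)=\sum_a\tr\bigl(B_a(U)\beta_a(U,U)\bigr)$ for polynomial maps $B_a$. By averaging, we may take the $B_a$ equivariant under conjugation. By \cite{Pr}, they are then trace polynomials, and there are no trace identities of the degree in question when $m$ is large. Comparing the terms with a single trace gives $\Theta\in\CC+(\beta_1,\dots,\beta_r)$. So the order of $\Psi$ can be raised indefinitely modulo $\CC+(T_1,\dots,T_r)$.
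\end{proof}

A \emph{small point} is a solution $R$ of the equations $T_a(R)=0$ with entries in $\varepsilon L_1[[\varepsilon]]$, for some algebraically closed field $L_1\supseteq K$. By Hensel's lemma, each regular point $U^\circ$ of $C_m$ lifts to a small point $\varepsilon U^\circ+O(\varepsilon^2)$. If $U^\circ$ is generic, evaluation at this point embeds $\OO_m$ in $L_1[[\varepsilon]]$, and we speak of a \emph{generic small point}.

Any series $f$ can be expanded at a small point, giving a matrix $f(R+u)$ of series on $V\otimes M_m$. Expansion respects products, substitutions and membership in ideals, and $\tr f(R+u)\in\CC$ whenever $f\in\CC$.

\begin{lemma}\label{le:elim}
Let $\Lambda$ be a quotient of a power series algebra over $K$. Suppose that, over an extension $\Omega$ of $K$, it becomes $\Omega\ps{V}/J$, where $J$ is generated by $e$ series without constant term. Suppose that their linear parts span a space of dimension $e-r$, with common kernel $V'$ of dimension at least $2$. If $J\cap\CC$ contains $r$ series whose quadratic parts, restricted to $V'$, satisfy $h\ge10r^2$, then $\Lambda$ is good, with these values of $r$ and $h$.
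\end{lemma}

\begin{proof}
Eliminating $e-r$ variables leaves an ideal of $\Omega\ps{V'}$ with $r$ generators of order at least $2$. The images of the given series lie in this ideal and in $\CC$, and have independent quadratic parts. By Nakayama's lemma, they generate the ideal.

Intersections of closed subspaces commute with completed extension of scalars. So, in a minimal presentation over $K$, there are $r$ relations in $\CC$ whose quadratic parts span the same space. They generate the relations for the same reason.
\end{proof}

\begin{lemma}\label{le:shift}
Let $\ell_1,\dots,\ell_s$ be nonzero, pairwise nonproportional linear forms on a space $W$ of dimension at least $2$. For all large $n$, there is $U^\circ\in W\otimes M_n$ such that
\begin{itemize}
\item $U^\circ$ has scalar centralizer and every $\ell_i(U^\circ)$ is nilpotent, and
\item all linear relations among the differentials at $U^\circ$ of the functions $\tr\ell_i(U)^k$, $1\le k\le n$, come from identities $\sum_ib_i\ell_i^k=0$ with $k<s$.
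\end{itemize}
If $\Theta$ is a given homogeneous polynomial of degree $\nu\geq 2$ outside $\CC+\sum_iK\ell_i^\nu$, one may also require that the differential of $\tr\Theta(U)$ be independent of these.
\end{lemma}

\begin{proof}
Put $U^\circ=\sum_jw_j\otimes E_{j,j+1}$, with indices modulo $n$. Here $w_i$ is general in $\ker\ell_i$ for $1\le i\le s$, and the other $w_j$ are general in $W$. Each $\ell_i(U^\circ)$ is nilpotent. Two general linear forms give invertible weighted cyclic shifts whose ratio is diagonal with distinct entries, so the centralizer is scalar.

If $f$ is homogeneous of degree $k$, the differential of $\tr f$ is given by the cyclic gradient $\partial f$. This is a $W^*$-valued multilinear form in $k-1$ vectors, and it vanishes only if $f\in\CC$. The matrix $\partial f(U^\circ)$ is supported on the $(k-1)$th cyclic diagonal, with entries $\partial f(w_j,\dots,w_{j+k-2})$. Thus the degrees $k=1,\dots,n$ can be treated separately.

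For $k\le\max(s,\nu)$ and $n$ large, there are enough disjoint strings of general vectors to detect every nonzero $\partial f$. For $s\le k\le n$, consider the string $w_{j+1},\dots,w_{j+k-1}$, where $1\le j\le s$. The product of the values of $\ell_i$ on it is zero for $i>j$ and nonzero for $i=j$. So the matrices $\ell_i(U^\circ)^{k-1}$ are independent, and there are no relations in degree $k$.
\end{proof}

\section{Generic division algebras subject to relations}

Fix the integer $g$. For a division ring $\Delta$, let $\NN(\Delta)$ be the set of elements
$$\pm[a_1,b_1]\cdots[a_g,b_g]\,u\qquad(a_i,b_i\in\Delta^\times,\ u\in\Delta''),$$
the commutators now being multiplicative. This set is closed under conjugation. From here on, the sizes $m$, $n$ and $M$ are powers of $2$.

Consider a quadruple $\St=(K,A,P,\RR)$, where $A$ is a central division $K$-algebra of finite degree $d$, $P\in A^2$, and $\RR$ is a finite set of rational expressions over $K$ in two letters $x,z$ which are defined and vanish at $P$. Expanding an expression at $P$ gives an element of $A\otimes K\ps{A^2}$. Let $\Lambda$ be the quotient of $K\ps{A^2}$ by the coordinates of the expansions of the members of $\RR$. We call $\St$ a \emph{stage} if $\Lambda$ is good, and we then fix a presentation \eqref{eq:pres}.

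The pairs in $(A\otimes M_m)^2$ at which $\RR$ is defined and vanishes form a scheme. Over $\overline K$, its completed local ring at $P\otimes1$ is $\OO_m$. By Lemma~\ref{le:cone}, it has a unique component $X_m$ through $P\otimes1$. This component is geometrically integral and is normal at that point. The variety $X_1$ is smooth at $P$, with tangent space $V$. By uniqueness, block diagonal sums give an inclusion $(X_m)^n\subseteq X_{mn}$.

The group $\mathrm{PGL}_m$ acts on $X_m$. The action is generically free, since a free family provides points with trivial stabilizer. Let $K_m$ be the field of invariant rational functions, and let $D_m$ be the algebra of equivariant rational maps $X_m\to A\otimes M_m$. Then $D_m$ is central simple of degree $dm$ over $K_m$. It contains the two coordinate maps, again denoted by $x$ and $z$. If $B$ is a central simple algebra of degree $m$ over an extension of $K$, then $X_m$ has a twisted form $X_B\subseteq(A\otimes B)^2$, and $D_m$ embeds in the algebra of rational maps $X_B\to A\otimes B$.

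For $m=2^e$, let $B_m$ be the tensor product of $e$ generic quaternion algebras. It is generated by anticommuting pairs $\mathbf i_k,\mathbf j_k$ whose squares are independent central indeterminates.

\begin{lemma}\label{le:residue}
The algebra $D_m$ is a division algebra. It embeds in a valued division $K$-algebra with residue algebra $A$, in such a way that $(x,z)$ reduces to $P$ and $\NN(D_m)$ reduces into $\NN(A)$.
\end{lemma}

\begin{proof}
Evaluate a free family on a plane at $(tb,tb')$, where $b$ and $b'$ generate $B_m$. The leading term is a regular point of the cone, so we obtain a smooth point of $X_{B_m}$ with coordinates in a field of Laurent series in $t$. Expansion in local parameters at this point embeds the function field in an iterated Laurent series field.

Expanding also in the $\mathbf i_k^2$ and $\mathbf j_k^2$, we embed $D_m$ in a ring of iterated Laurent series over $A$. Its variables commute with $A$, and commute with each other up to sign. The exponent of the leading term is a homomorphism to an abelian group, and the leading coefficient is a homomorphism to $A^\times/\{\pm1\}$. The assertions follow.
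\end{proof}

\begin{lemma}\label{le:enlarge}
The quadruple $\St[m]=(K_m,D_m,(x,z),\RR)$ is a stage. It has the same $r$ as $\St$, and its least rank is at least $hm^2-2r(m^2-1)$. After extension of scalars, its $n$th variety is $X_{mn}$. In particular, $D_{mn}$ embeds in its $n$th division algebra.
\end{lemma}

\begin{proof}
After extension of scalars, the base point is a generic small point $R$, and the relations are the entries of the $T_a(R+u)$. Their linear parts have rank $r(m^2-1)$. The series $\tr T_a(R+u)$ lie in $\CC$, and their quadratic parts reduce modulo $\varepsilon$ to the forms $\tr\beta_a(v,v')$ on $V\otimes M_m$. Nonzero combinations of these forms have rank at least $hm^2$. So Lemma~\ref{le:elim} applies. It follows that only one component passes through $R\otimes1$, and this must be $X_{mn}$.
\end{proof}

The eigenvalues of an element of $D_m$ are algebraic functions on $X_m$. They are conjugate over $K_m$, and the element becomes diagonalizable over a splitting field. Two nonconstant eigenvalues are \emph{linked} if they are algebraically dependent over $K$, that is, if their differentials are proportional. Equality and algebraic dependence of eigenvalues persist under specialization, in particular to $(X_m)^n\subseteq X_{mn}$.

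We shall maintain the following two conditions.
\begin{enumerate}[label=(H\arabic*)]
\item The eigenvalues of $x$ at $P$ are distinct, and their differentials on $V$ are nonzero and pairwise nonproportional. The characteristic polynomial of $x$ is irreducible over $\overline K(X_1)$.\label{H1}
\item Every element of $\NN(D_1)\cap K_1(x)$ which is algebraic over $K(x)$ is algebraic over $K$.\label{H2}
\end{enumerate}
Under \ref{H1}, the expansion of $x$ can be diagonalized over $\overline K$. Write its diagonal entries as $\lambda_i+\Gamma_i$, where $\lambda_i$ is the constant term and $\Gamma_i$ has linear part $\ell_i$.

\begin{lemma}\label{le:galois}
Assume \ref{H1} and let $m\ge2$. Then $x\in D_m$ has $dm$ distinct, nonconstant, pairwise unlinked eigenvalues. Their Galois group over $\overline K(X_m)$ is doubly transitive. For each $i$, the eigenvalues of $\Gamma_i(U)$ are conjugate over $\Frac\OO_m$.
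\end{lemma}

\begin{proof}
The first assertion is seen on $(X_1)^m$. Let $v$ be an indeterminate, and put
$$Q_{ii'}(t)=\prod(t-\xi-v\xi'),$$
where $\xi\ne\xi'$ run over the eigenvalues of $\lambda_i+\Gamma_i(U)$ and of $\lambda_{i'}+\Gamma_{i'}(U)$, respectively.

We claim that $Q_{ii'}$ is irreducible over $(\Frac\OO_m)(v)$. By normality, monic factors have coefficients in $\OO_m[v]$. Translate $t$ by $\lambda_i+v\lambda_{i'}$ and take initial forms, giving $t$ degree one. These are still monic in $t$, of the same degrees. Restrict them to $W\otimes M_m$, with $W$ as in Lemma~\ref{le:free} for the span of $\ell_i$ and $\ell_{i'}$. We get a factorization of the analogous polynomial for two independent generic matrices, or for one generic matrix if $i=i'$. That polynomial is irreducible. This proves the claim, and with it the last assertion.

Now let $Q$ be a nonconstant monic factor of $\prod Q_{ii'}$ over $\overline K(X_m)(v)$. It is regular at $P\otimes1$ and is a product of some of the $Q_{ii'}$. On $(X_1)^m$ it has a root $\xi+v\xi'$ with $\xi$ from the first block and $\xi'$ from the second. By \ref{H1}, it has all such roots. Hence it is divisible by every $Q_{ii'}$.
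\end{proof}

\begin{lemma}\label{le:unlinked}
Assume \ref{H1} and \ref{H2}. Then, for every $m$, no eigenvalue of an element of $\NN(D_m)$ is linked to an eigenvalue of $x$.
\end{lemma}

\begin{proof}
Suppose that $y\in\NN(D_m)$ has such an eigenvalue. By conjugacy and Lemma~\ref{le:galois}, each eigenvalue of $y$ is linked to exactly one eigenvalue of $x$, and all $dm$ of the latter occur. So linkage is a Galois equivariant bijection. By the Skolem--Noether theorem, we may replace $y$ by a conjugate which lies in $K_m(x)$ and is algebraic over $K(x)$.

Apply Lemma~\ref{le:residue} to $\St[1]$. The residue $y_1$ of $y$ lies in $\NN(D_1)$. It commutes with $x$, so it lies in the maximal subfield $K_1(x)$. Since $x$ is transcendental over $K$ in both algebras, reduction gives an isomorphism $K(x,y)\cong K(x,y_1)$. This contradicts \ref{H2}.
\end{proof}

\section{Relations among eigenvalues}\label{sec:rel}

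Let $\St$ be a stage satisfying \ref{H1} and \ref{H2}. Let $w$ be an expression, defined at $P$, whose value in every $D_m$ lies in $\NN(D_m)$. Suppose that its eigenvalues are nonconstant for some $m$, and hence for all larger $m$. Everything said below about $x$ alone is valid without any such $w$.

By conjugacy, the eigenvalues of $w$ have a common multiplicity, and its linkage classes have a common total multiplicity. Specialization to block diagonal sums shows that neither number increases with $m$. Take $m$ so large that both have become constant.

Put $\St'=\St[m]=(K',A',P',\RR)$ and $L=\overline{K'}$. From now on, $V$, $T_a$, $h$, $C_n$ and $\OO_n$ refer to $\St'$, and its varieties are written $X'_n$. Thus $r$ does not depend on $m$, while $h\ge m^2$.

Over $L$, the expansion of $w$ at $P'$ is conjugate to a block diagonal matrix, with one block $\lambda+\Gamma$ for each eigenvalue $\lambda$. By the choice of $m$, the following hold for every $n$ at the generic point of $\OO_n$.
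\begin{itemize}
\item Each $\Gamma(U)$ is diagonalizable, with exactly $n$ eigenvalues, all of equal multiplicity and pairwise unlinked.
\item If two blocks belong to linked eigenvalues, every eigenvalue of one is linked to an eigenvalue of the other.
\end{itemize}
Indeed, both statements hold on $(X'_1)^n$, and a failure would lower one of the two multiplicities. Taking $n=1$, we see that the linear part of $\Gamma$ is the scalar form $d\lambda\ne0$.

\begin{lemma}\label{le:class}
Let $\Gamma_1,\dots,\Gamma_b$ be the blocks belonging to one linkage class. Modulo the $T_a$, all their entries lie in the ideal generated by the $(1,1)$ entry of $\Gamma_1$.
\end{lemma}

\begin{proof}
Take that entry as a coordinate $u_1$, and let $u'$ be the other coordinates. The linear part of $\Gamma_i$ is $a_iu_1$, with $a_i\ne0$. Setting $u_1=0$ gives a presentation \eqref{eq:pres} whose least rank is at least $h-2\geq 4r^2+r$.

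Suppose that the entries do not all vanish in this quotient, and let $\nu\ge2$ be their least order there. Represent them by series in $u'$ of order at least $\nu$, using $0$ for the entry $u_1$. Let $\Theta_i$ be the matrix of their parts of degree $\nu$. By Lemma~\ref{le:null}, some $\Theta_i(U')$ is nonzero at a regular point $U'$ of the cone of the quotient, of size $n$, say. For any $v\in M_n(L)$, Hensel's lemma gives a small point with $u_1=\varepsilon^\nu v$ and $u'=\varepsilon U'+O(\varepsilon^2)$. At this point,
$$\varepsilon^{-\nu}\Gamma_i\equiv a_i(1\otimes v)+\Theta_i(U')\pmod\varepsilon.$$

The right-hand side therefore satisfies a polynomial of degree $n$, for every $v$. Apply first order perturbation to a large multiple of a matrix $v$ with distinct eigenvalues. It shows that the compression of $\Theta_i(U')$ to each eigenspace of $1\otimes v$ is scalar. As $v$ is arbitrary, $\Theta_i(U')=1\otimes\theta_i$ for some $\theta_i\in M_n(L)$. Clearly $\theta_1=0$.

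Next, there is a plane curve which relates each eigenvalue of $\Gamma_i$ to some eigenvalue of $\Gamma_1$. Pass to its tangent cone at the origin. For invertible $v$, we find that each eigenvalue of $a_iv+\theta_i$ is an eigenvalue of $v$ multiplied by one of finitely many constants. This condition is closed, so it holds for all $v$. Thus $a_iv+\theta_i$ is nilpotent whenever $v$ is. Hence $\theta_i$ is nilpotent and $\tr(\theta_iv)=0$ for all nilpotent $v$. So $\theta_i=0$ for every $i$, a contradiction.
\end{proof}

Let $I_x$ and $I_w$ be the sets of linkage classes of $x$ and of $w$ in $D_m$. They are disjoint by Lemma~\ref{le:unlinked}, and their sizes are proportional to $m$. For each class $i$, choose one block $\Gamma_i$, lift it to $L\ps V$, and let $\ell_i$ be its linear part.

For large $m$, Lemma~\ref{le:free} provides a free family over $K'$ on a subspace $W$ to which the span of all the $\ell_i$ restricts injectively. Fix this family. At size $n$, let $\lambda_{i1},\dots,\lambda_{in}$ be the eigenvalues of $\Gamma_i(U)$. Up to additive constants, they represent the linkage classes in $D_{mn}$. Put
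$$p_{ik}=\sum_j\lambda_{ij}^k=\tr\bigl((\ntr\Gamma_i^k)(U)\bigr)=\tr\ell_i(U)^k+\text{higher terms},$$
where $\ntr$ denotes the average of the diagonal entries of a matrix of series.

\begin{remark}\label{rem:support}
Suppose that a Galois group permutes a family of linear forms up to scalars, with orbits of size at least $N$, and that the linear relations among the forms span a space of dimension at most $\rho$. Then every nonzero relation involves at least $N/\rho$ forms. Indeed, at most $\rho$ of its conjugates span all the others, and their supports cover an orbit.
\end{remark}

\begin{proposition}\label{prop:pot}
Let $I$ be $I_x$, $I_w$ or $I_x\cup I_w$. There is an integer $\rho=\rho(I)$ such that the following hold for all large $m$.
\begin{enumerate}[label=(\roman*)]
\item The relations $\sum_{i\in I}a_i\ell_i=0$ form a space of dimension $\rho$. For each $k\ge2$, the powers $\ell_i^k$ are linearly independent.
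\item For each relation $(a_i)$, there are series $\Phi_i=a_it+\cdots\in L[[t]]$ with
$$\sum_{i\in I}\ntr\Phi_i(\Gamma_i)\in\CC+(T_1,\dots,T_r).$$
In particular, $\sum_{i,j}\Phi_i(\lambda_{ij})=0$ in every $\OO_n$.
\item Let $I_0\subseteq I$ index a basis of the span of the $\ell_i$. For large $n$, there is a small point $C$, smooth on $X'_n$, at which all $p_{ik}$ vanish and the functions
\begin{equation}\label{eq:coord}
p_{i1}\quad(i\in I_0),\qquad p_{ik}\quad(i\in I,\ 2\le k\le n)
\end{equation}
have independent differentials.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho_m$ be the dimension of the space of relations, and let $s=|I|$. The functions $p_{ik}$ with $k\le n$ have generic Jacobian rank $sn-\rho_{mn}$. Evaluate the free family at $\varepsilon U^\circ$, with $U^\circ$ as in Lemma~\ref{le:shift}. This shows that $\rho_{mn}\le s^2$ for all large $n$. So the sequence $(\rho_m)$ is bounded. Let $\rho$ be its lower limit, and take any large $m$ with $\rho_m=\rho$.

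Suppose that $\sum b_i\ell_i^k=0$ with $k\ge2$ and with nonempty support $J$. For general $v$ and arbitrary $v'$, the vector $\bigl(b_i\ell_i(v)^{k-2}\ell_i(v')\bigr)$ is a relation. These vectors span a nonzero space of dimension at least $|J|-\rho$. Hence $|J|\le2\rho$, which contradicts Remark~\ref{rem:support}. So the powers are independent.

Given a relation, try to choose the coefficients of the $\Phi_i$, degree by degree, so that the image of $\sum\ntr\Phi_i(\Gamma_i)$ in $L\ps W$ lies in $\CC$. Suppose that this fails in degree $\nu$. Then a linear combination of the $p_{ik}$ has initial form $\tr\Theta(U)$ on the family, with $\Theta$ as in Lemma~\ref{le:shift}. That lemma gives $\rho_{mn}<\rho$ for all large $n$, which is impossible. So the $\Phi_i$ exist on the free family. The same lemma gives $\rho_{mn}\le\rho$ for all large $n$. Thus $(\rho_m)$ is eventually constant, and (i) is proved.

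For large $n$, consider the kernels $\mathfrak q\subseteq\mathfrak q'$ of the maps from $L[[p_{ik}:k\le n]]$ to $\OO_n$ and to $L[[W\otimes M_n]]$. Both are prime. The $p_{ik}$ are algebraic functions of transcendence degree $sn-\rho$, so $\mathfrak q$ has height at least $\rho$. Their Jacobian on the free family has rank $sn-\rho$, so $\mathfrak q'$ has height at most $\rho$. Therefore $\mathfrak q=\mathfrak q'$, and $\sum\Phi_i(\lambda_{ij})=0$ holds in $\OO_n$. Lemma~\ref{le:null} now gives (ii).

Finally, evaluate the functions \eqref{eq:coord} on the free family at $\varepsilon U$, and divide each $p_{ik}$ by $\varepsilon^k$. Their reductions vanish at $U^\circ$ and have independent differentials there. Hensel's lemma gives a common zero $C$. It is a smooth point because $U^\circ$ is regular. By (ii) and the implicit function theorem, the remaining $p_{i1}$ are power series without constant term in the functions \eqref{eq:coord}. So they vanish at $C$ as well.
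\end{proof}

We call a family $(\Phi_i)$ as in (ii) a \emph{potential}. It is a noncommutative counterpart of an abelian relation of a web.

\begin{remark}\label{rem:unique}
Let $\Phi_i\in tL[[t]]$, and suppose that $\sum\Phi_i(\Gamma_i)$ vanishes on the free family when the variables commute. Then $(\Phi_i)$ is a potential. Indeed, its linear part is a relation. After subtracting the corresponding potential, the lowest remaining terms would contradict the independence of the $\ell_i^k$.
\end{remark}

\section{Algebraic commutators and a transcendental generator}

Theorem~\ref{th:main} will be obtained by iterating the next result.

\begin{proposition}\label{prop:step}
Let $\St$ be a stage satisfying \ref{H1} and \ref{H2}. Let $w$ be an expression, defined at $P$, whose value in every $D_m$ lies in $\NN(D_m)$. Then there are $M\ge2$ and $\RR^+\supseteq\RR$ such that
$$\St^+=(K_M,D_M,(x,z),\RR^+)$$
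is a stage satisfying \ref{H1} and \ref{H2}, on whose varieties the eigenvalues of $w$ are constant.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:rel}. Choose $m$ large, then $n=2^e$ large, with $e>2g$, and put $M=mn$. Let $q$ be the minimal polynomial of $w\in D_M$, and let $\RR^+=\RR\cup\{q(w)\}$. If the eigenvalues of $w$ are already constant on every $X_m$, put instead $\RR^+=\RR$ and $I_w=\varnothing$.

Write $\rho=\rho(I_x\cup I_w)$ and $s=|I_w|$. Let $R=\varepsilon U^\circ+\cdots$ be a generic small point of $X'_n$, and let $\Omega$ be the algebraic closure of $L_1((\varepsilon))$. Over $\Omega$, the base point of $\St^+$ is $R$.

\medskip

\textit{First, $\St^+$ is a stage.} Apply Lemma~\ref{le:class} at size $M$. It shows that the ideal $J$ of relations at $R$ is generated by the $rn^2$ entries of the $T_a(R+u)$ and by $sn$ further series, one for each linkage class of $w$. By Proposition~\ref{prop:pot}(i), the linear parts of these generators satisfy exactly $r+\rho(I_w)$ independent relations. We need that many suitable elements of $J\cap\CC$.

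The series $\tr T_a(R+u)$ supply $r$ of them. Let $\Phi$ be a potential for $I_w$, with linear part $(a_i)$, and choose $H\in(T_1,\dots,T_r)$ congruent to $\sum\ntr\Phi_i(\Gamma_i)$ modulo $\CC$. Conjugate $\Gamma_i(R+u)$ to block diagonal form, with blocks $\Gamma_{ij}$ of constant term $\lambda_{ij}(R)$. Set
$$T_\Phi=\sum_{i,j}\ntr\Phi_i(\Gamma_{ij})-\tr H(R+u).$$
Traces are invariant under conjugation modulo $\CC$, so $T_\Phi\in\CC$. Modulo $J$ every $\Gamma_{ij}$ is constant, and $T_\Phi$ has no constant term, so $T_\Phi\in J$.

Let $\theta_{ij}$ be the eigenvalues of $\ell_i(U^\circ)$. By the second order perturbation formula, the quadratic part of $\varepsilon T_\Phi+\sum\mu_a\tr T_a(R+u)$ reduces modulo $\varepsilon$ to the form
\begin{equation}\label{eq:form}
\sum_{i\in I_w}a_i\sum_{j\ne k}\frac{\ell_i(v)_{jk}\,\ell_i(v')_{kj}}{\theta_{ij}-\theta_{ik}}+\tr\beta_\mu(v,v')
\end{equation}
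on $V\otimes M_n$. Here the entries of $\ell_i(v)$ and $\ell_i(v')$ are taken in an eigenbasis of $\ell_i(U^\circ)$. The least rank of \eqref{eq:form} over all $(a,\mu)\ne0$ is lower semicontinuous in $U^\circ$. As $C_n$ is irreducible, we may bound it at a general diagonal point $U^\circ$.

At such a point, \eqref{eq:form} pairs $V\otimes E_{jk}$ only with $V\otimes E_{kj}$. For $j\neq k$, it does so by the form
$$\sum_i\frac{a_i}{\theta_{ij}-\theta_{ik}}\,\ell_i\otimes\ell_i+\beta_\mu.$$
If $\mu\ne0$, this has rank at least $h-s$. If $\mu=0$, its rank is at least the number of nonzero $a_i$ minus $2\rho$. By Remark~\ref{rem:support}, both bounds exceed $2r$ when $m$ is large. So, on the common kernel of the linear parts of $J$, the rank is at least
$$(2r+1)n(n-1)-2(rn^2+sn).$$
This tends to infinity with $n$, and Lemma~\ref{le:elim} applies.

\medskip

\textit{Next, \ref{H1} holds.} The variety $X_1^+$ is the component through $R$ of the generic fiber of the map sending a point of $X_M$ to the characteristic polynomial of $w$. On its tangent space at $R$, the differentials of the $dM$ eigenvalues of $x$ satisfy at most $\rho$ independent relations. By Remark~\ref{rem:support}, for large $n$,
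\begin{equation}\label{eq:support}
\text{each nonzero relation among them has more than $2\rho+2$ terms.}
\end{equation}
This gives the first half of \ref{H1}.

Let $G$ be the geometric Galois group of the eigenvalues of $x$ on $X_M$. The corresponding group $G_0$ on $X_1^+$ is obtained by adjoining the algebraic closure of the field generated by the eigenvalues of $w$. So $G_0$ is normal in $G$. Since $G$ is doubly transitive, it suffices to show that $G_0\ne1$.

Take the point $C$ of Proposition~\ref{prop:pot}(iii) for $I_x\cup I_w$, with $I_0$ containing a basis for $I_w$. The completed local ring at $C$ is $\Omega[[S,\xi,\dots]]$. Here $S$ consists of the functions \eqref{eq:coord} with $i\in I_w$, and $\xi=p_{i_0n}$ for one $i_0\in I_x$. The eigenvalues of $w$ are algebraic over $\Omega(S)$.

If $G_0=1$, then $\prod_j(t-\lambda_{i_0j})$ has a root in the normal ring $\OO'[[\xi,\dots]]$, for some finite normal extension $\OO'$ of $\Omega[[S]]$. Reduce modulo the maximal ideal of $\OO'$ and the variables other than $\xi$. By Newton's identities, the polynomial becomes an Eisenstein polynomial of degree $n\ge2$ over $\Omega[[\xi]]$. It has no root there, a contradiction.

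\medskip

\textit{Finally, \ref{H2} holds.} Suppose that $y$ violates it for $\St^+$. For $i\in I_x$, let $y_{ij}$ be the eigenvalue of $y$ which corresponds to the eigenvalue $\lambda_i+\lambda_{ij}$ of $x$. We regard these as elements of the fraction field of the completed local ring of $X_1^+$ at $R$. Each $y_{ij}$ is nonconstant and algebraic over $\Omega(\lambda_{ij})$, and $\prod y_{ij}=\pm1$. We derive a contradiction in three steps.

\smallskip

(a) \emph{The logarithmic derivative of $y$ comes from a potential.} Write $dy_{ij}/y_{ij}=\psi_{ij}\,d\lambda_{ij}$. Then $(\psi_{ij})$ is a relation among the $d\lambda_{ij}$ on $X_1^+$.

Near $R$ on $X_M$, the derivatives of the potentials give $\rho$ independent relations among the differentials of the eigenvalues. Hence they span all relations. Choose potentials $\Phi^k$ which complete a basis of the potentials for $I_w$ to a basis for $I_x\cup I_w$. Their linear parts are independent on $I_x$. So the vectors
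$$\varphi^k=\bigl((\Phi_i^k)'(\lambda_{ij})\bigr)_{i\in I_x,\,j}$$
form a basis of the relations on $X_1^+$. Write $\psi=\sum\kappa_k\varphi^k$.

Differentiating, we find that $\sum_k\varphi^k_{ij}\,d\kappa_k$ is a multiple of $d\lambda_{ij}$. The $d\kappa_k$ span a space of dimension at most $\rho$, which contains at most $2\rho$ of the $d\lambda_{ij}$. Thus, for any tangent vector $v$, the relation $\sum_kd\kappa_k(v)\varphi^k$ has at most $2\rho$ terms. It vanishes by \eqref{eq:support}. So the $\kappa_k$ lie in $\Omega$, and
$$\psi_{ij}=\varphi_i(\lambda_{ij}),\qquad\text{where }\varphi_i=\sum_k\kappa_k(\Phi_i^k)'\in\Omega\otimes_LL[[t]].$$

In particular, the $y_{ij}$ are invertible power series, and $y$ is regular at $R$. By Lemma~\ref{le:residue}, its value $y_0$ at the base point of $\St^+$ belongs to $\NN(D_M)$. It commutes with $x$, so $y_0\in K_M(x)$.

\smallskip

(b) \emph{Up to a scalar, $y_0$ is a function of $x$ defined over $L$.} Fix $i$ and $j$. The expansion of $\varphi_i$ at $\lambda_{ij}(R)$ is algebraic over $\Omega(t)$. So is $\varphi_i$ itself, because a nonzero bounded power series has finite order at each point of the open unit disc.

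Write $\varphi_i=\sum\omega_k\chi_k$, with $\chi_k\in L[[t]]$ and with the $\omega_k\in\Omega$ independent over $L$. Applying automorphisms of $\Omega$ over $L$ shows that the $\chi_k$ are algebraic over $L(t)$. Together with $t$, they generate the function field of a smooth projective curve over $L$. Put $t=\lambda_{ij}$, and take the norm of $y_{ij}$ to the function field of this curve over $\Omega$. Its logarithmic differential is a positive integer multiple of $\varphi_i\,dt$. So the norm is a constant times a power of $y_{ij}$. Its divisor is supported on the poles of the $\chi_k\,dt$, which are defined over $L$. So the norm is also a constant times a function defined over $L$.

It follows that $y_{ij}/c$ is algebraic over $L(\lambda_{ij})$ for some $c\in\Omega^\times$. By \ref{H1} for $\St^+$, the same $c$ works for all $i$ and $j$. Hence every $\varphi_i$ is algebraic over $L(t)$ and lies in $L[[t]]$. Put $f_i=\exp\int_0^t\varphi_i\in1+tL[[t]]$. Then
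$$y_{ij}=c\,c_{ij}\,f_i(\lambda_{ij})$$
for some constants $c_{ij}$. Each $c_{ij}f_i$ is algebraic over $L(t)$, so $c_{ij}\in L$. Also, $f_i\neq1$.

Evaluate at $R$, and identify $\OO_n$ with its image in $\Omega$. Since $\Nrd y_0=\pm1$,
\begin{equation}\label{eq:c}
c^{dM}\prod_{i\in I_x}\det f_i(\Gamma_i(U))\in L^\times.
\end{equation}
Therefore $c$ is a unit of $\OO_n$. By the last assertion of Lemma~\ref{le:galois}, applied to $\St'$, the constant $c_{ij}=c_i$ does not depend on $j$. So, in a basis in which $x$ has the blocks $\lambda_i+\Gamma_i(U)$, the map $y_0$ has the blocks
\begin{equation}\label{eq:blocks}
c(U)\,c_i\,f_i(\Gamma_i(U)).
\end{equation}
In particular, the rational map $y_0$ is regular at $P'\otimes1$.

\smallskip

(c) \emph{The scalar $c$ is constant.} In $B_n$, consider the subfield $E=K'(\mathbf i_1,\dots,\mathbf i_e)$. It is Galois over $E_0=K'(\mathbf i_1^2,\dots,\mathbf i_e^2)$, with group $\Pi\cong(\mathbb Z/2)^e$, and conjugation by the $\mathbf j_k$ generates $\Pi$. Let $\eta\in W\otimes E$ be generic, its coordinates over $E_0$ being new indeterminates which we adjoin to both fields. Its conjugates $\eta^\sigma$, $\sigma\in\Pi$, are independent generic vectors of $W$. Choose $\delta\in W\otimes B_n$ which is polynomial in the $\mathbf i_k,\mathbf j_k$ and has scalar centralizer.

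Evaluate the free family at $\varepsilon\eta+t\delta$. This gives a point of $X'_{B_n}$ over
$$E_0((\varepsilon))((\mathbf j_1^2))\cdots((\mathbf j_e^2))((t)).$$
The point is smooth, because its part of lowest order in $(\varepsilon,t)$ is regular on the cone. At $t=0$ it reduces to a pair $Y$ in the division algebra $\widehat A=A'\otimes\widehat E$, where $\widehat E=E((\varepsilon))$.

As in Lemma~\ref{le:residue}, we obtain an embedding of $D_M$ in a ring of iterated skew Laurent series over $\widehat A$. Its variables commute with each other and act on $\widehat A$ through $\Pi$. The leading term of $y_0$ is $y_0(Y)$. Taking leading terms and then reduced norms gives a homomorphism
$$D_M^\times\longrightarrow\widehat E^\times\rtimes\mathbb Z^N,$$
where $N$ is the number of variables. The target is metabelian, so $D_M''$ lies in the kernel.

Write $y_0=\pm[a_1,b_1]\cdots[a_g,b_g]u$ with $u\in D_M''$. The images in $\Pi$ of the $2g$ elements $a_k,b_k$ generate a subgroup $\Pi_0$, which is proper because $e>2g$. The norm from $\widehat E$ to the fixed field of $\Pi_0$ kills the image of each $[a_k,b_k]$. So it sends $\Nrd y_0(Y)$ to $\pm1$.

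After splitting $B_n$, the point $Y$ is the block diagonal sum of the values of the free family at the $\varepsilon\eta^\sigma$. Let $f\in L[[W]]$ be the restriction of $\prod_{i\in I_x}f_i(\Gamma_i)$ to the free family, with commuting variables. By \eqref{eq:blocks}, the conjugates of $\Nrd y_0(Y)$ are the elements $\gamma f(\varepsilon\eta^\sigma)$, with $\gamma$ independent of $\sigma$. Comparing $\Pi_0$ with another coset $\tau\Pi_0$, we get
$$\prod_{\sigma\in\Pi_0}f(\varepsilon\eta^\sigma)=\prod_{\sigma\in\tau\Pi_0}f(\varepsilon\eta^\sigma).$$
The $\eta^\sigma$ are independent, so the lowest nonconstant term of $f$ could not cancel. Hence $f=1$.

By Remark~\ref{rem:unique}, $(\log f_i)$ is a potential for $I_x$. So the product in \eqref{eq:c} equals $1$, and $c\in L$. But then the eigenvalues of $y_0\in\NN(D_M)$ are linked to those of $x$. This contradicts Lemma~\ref{le:unlinked}.
\end{proof}

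\subsection{Proof of Theorem~\ref{th:main}}
Start with the stage $\St_0=(\Q,\Q,(0,0),\varnothing)$. It has $r=0$ and satisfies \ref{H1} and \ref{H2} trivially.

Consider the expressions $[a_1,b_1]\cdots[a_g,b_g]u$, where the $a_k,b_k$ are rational expressions over $\Q$ in $x,z$, and $u$ is obtained by substituting such expressions into a word from the second derived subgroup of a free group. List them as $w_0,w_1,\dots$, each occurring infinitely often. Obtain $\St_{j+1}$ from $\St_j$ by Proposition~\ref{prop:step}, applied to $w_j$ if it is defined at the base point of $\St_j$, and to $1$ otherwise.

Let $A^{(j)}$ be the division algebra of $\St_j$, with center $K^{(j)}$ and base point $(x_j,z_j)$. The degrees of these algebras tend to infinity. An expression which is defined, or nonzero, at one base point remains so at all later ones. By Lemma~\ref{le:enlarge}, after extension of scalars, the varieties of each stage are contained in those of the preceding stages. So, once an expression has been treated, its values at the later base points have bounded degree over the centers.

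Let $\mathcal D$ be an ultraproduct of the $A^{(j)}$ with respect to a nonprincipal ultrafilter. It is a division ring, and its center $Z$ is the ultraproduct of the $K^{(j)}$. Let $D$ be the division subring generated by the classes $x$ and $z$ of $(x_j)$ and $(z_j)$. Since $x_j$ generates a maximal subfield of $A^{(j)}$, the element $x$ is transcendental over $Z$. Each element in the statement of the theorem is the value of a listed expression. That expression is defined from some stage on, so it is eventually treated. Hence the element is algebraic over $Z$.

It remains to pass from $Z$ to the center $F$ of $D$. For $j\ge1$, the elements $x_j$ and $z_j$ do not commute, because $x_1$ and $z_1$ are generic matrices. Their common centralizer is thus a proper subfield of $K^{(j)}(x_j)$ containing $K^{(j)}$. By the double transitivity in Lemma~\ref{le:galois}, it equals $K^{(j)}$. Therefore $F\subseteq Z$, and $x$ is transcendental over $F$. Finally, $D\otimes_FZ$ is simple, so it embeds in $\mathcal D$. Hence every element of $D$ which is algebraic over $Z$ is algebraic over $F$. \qed

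\end{document}
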